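\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate[1]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{assO}{Assumption O}
\newtheorem*{assOP}{Assumption OP}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\bt}{\boxtimes}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}

\title{A Short Proof of the Cyclic Orbifold Theorem for Holomorphic
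Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\sigma$ be an automorphism of finite order of a holomorphic,
$C_2$-cofinite vertex operator algebra $V$ of CFT-type. We give a short proof
of the theorem of M\"oller and of van Ekeren, M\"oller and Scheithauer that
determines the fusion rules, the conformal weights and the $S$-matrix of the
fixed-point subalgebra $V^\sigma$. The main step is to show, by computing one
space of homomorphisms, that an irreducible summand of the $\sigma$-twisted
module is invertible. The rationality of $V^\sigma$, from which the earlier
proofs start, is a consequence of this step, and the fusion rules are obtained
without rigidity or the Verlinde formula. We also deduce the orbifold
construction.
\end{abstract}

\section*{Introduction}

The Moonshine module was assembled from the fixed points of an involution of
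the Leech lattice vertex operator algebra and a part of the corresponding
twisted module \cite{FLM88}. To do the same with an automorphism $\sigma$ of
any order $n$ of a holomorphic vertex operator algebra $V$, one has to know
the modules of the fixed-point subalgebra $U=V^\sigma$ and how they fuse.

\minisec{Orbifold Problem}
The answer is the main result of M\"oller's thesis (\cite{Moe16},
Theorem~4.7.10 and Corollary~4.7.11), also published in \cite{EMS20}. The
irreducible $U$-modules are simple currents. They form an abelian group of
order $n^2$ with generators $x,y$, and the relations and the conformal weights
modulo~$1$ are
\[
nx=0,\qquad ny=2rx,\qquad Q(iy+jx)=\frac{i^2r}{n^2}+\frac{ij}{n}+\Z .
\]
Here the integer $r$ is read off from the conformal weight of the
$\sigma$-twisted module, which lies in $r/n^2+(1/n)\Z$. The $S$-matrix is
given by the bilinear form associated with $Q$. We prove all of this under the
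original hypotheses (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) and
derive the orbifold construction from it (Theorem~\ref{thm:orb}).

\minisec{Earlier Proofs}
Two routes are known to us. Both begin with Miyamoto's theorem that $U$ is
$C_2$-cofinite \cite{Miy15} and with the further theorem that $U$ is rational,
proved by Carnahan and Miyamoto \cite{CM16} and in greater generality by McRae
\cite{McR21} using logarithmic tensor products and genus-one correlation
functions.

The route of \cite{Moe16,EMS20} then classifies the irreducible modules by
means of \cite{MT04,DRX17}, expresses the $S$-matrix through the unknown
constants in the twisted modular transformations of \cite{DLM00}, extracts a
$2$-cocycle from the Verlinde formula, and solves for the cocycle and the
constants. The categorical route \cite{Kir02,DNR21,GR24}, of which
\cite{GR24} gives an elementary account, starts from Huang's modular tensor
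category, passes to the crossed category of twisted modules, and identifies
the $U$-modules with the modules of a twisted Drinfeld double. The formulae
above follow after matching the $3$-cocycle with $r$. This route covers all
finite groups, unconditionally so since Riesen's extension of Miyamoto's
theorem \cite{Rie26}.

\minisec{The Present Proof}
We grade the $U$-modules by their monodromy charge with respect to an
eigenspace $J$ of $\sigma$. Since $V$ is holomorphic, a module of charge zero
is a sum of powers of $J$. An irreducible module $K$ of charge one is fixed by
no non-trivial power of $J$, because $J$ shifts its weights by $1/n$. These two
facts force $K\bt K'\cong U$. Tensoring with powers of $K$ now moves every
module to charge zero, which gives rationality, the classification and the
simple-current property at once. The relation $ny=2rx$ takes two more lines.

The rationality theorem, the classification results of \cite{MT04,DRX17}, the
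twisted modular transformations, the cocycle computations and the crossed
category are thus not needed. For the fusion rules and the weights we quote
three things: the existence and uniqueness of the twisted modules, which the
statement presupposes, the $C_2$-cofiniteness of $U$, and the general theory
of tensor products and extensions. The theorems of Zhu and Huang on rational
vertex operator algebras enter only in Sections~\ref{sec:S}
and~\ref{sec:orb}.

Several ingredients are borrowed. Lemma~\ref{lem:J} is known
(\cite{CM16}, Theorem~4.2, and \cite{McR20}), and we prove it by the usual
argument for a Morita context with surjective pairings. The monodromy charge
is due to Schellekens and Yankielowicz \cite{SY90}. Contragredient modules
serve as a substitute for rigid duals in \cite{ALSW21,CMSY24}. The computation
of $n^2Q(y)$, the use of the relation $TSTST=S$, the limit that fixes the last
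sign and the comparison of braiding and twist all have counterparts in
\cite{Moe16,EMS20}. What we have not seen elsewhere is Lemma~\ref{lem:K} and
its use in Proposition~\ref{prop:class}.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and states the results that we quote. We write
$\e(t)=\exp(2\pi\ii t)$, $X'$ for the contragredient of a module $X$ and
$\rho(X)$ for the conformal weight of an irreducible module. The
representative of $i\in\Z_n$ in $\{0,\ldots,n-1\}$ is $i_n$. Following
\cite{Moe16}, \emph{nice} means simple, rational, $C_2$-cofinite,
self-contragredient and of CFT-type. The following is assumed throughout.

\begin{assO}
$V$ is a $C_2$-cofinite vertex operator algebra of CFT-type that is
holomorphic, i.e.\ rational with $V$ as its only irreducible module, and
$\sigma\in\Aut(V)$ has finite order $n$. We put
$V^j=\{v\in V\mid\sigma v=\e(j/n)v\}$ for $j\in\Z_n$, and $U=V^0$.
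\end{assO}

\minisec{Twisted Modules}
For each $i\in\Z_n$ there is a unique irreducible $\sigma^i$-twisted module
$V(\sigma^i)$ (\cite{DLM00}, Theorem~10.3). Its weights are bounded below and
its weight spaces are finite-dimensional. In the sign convention of
\cite{DLM00,Moe16}, the modes $v_m$ of $v\in V^k$ on it have $m\in-ik/n+\Z$, so
they change weights by $ik/n$ modulo~$1$.

By uniqueness and Schur's lemma there is an operator $\phi_i$ on $V(\sigma^i)$
with $\phi_iv_m\phi_i^{-1}=(\sigma v)_m$ and $\phi_i^n=\id$. It is unique up to
an $n$-th root of unity, and we always take $\phi_0=\sigma$. Let $W^{(i,j)}$ be
the eigenspace of $\phi_i$ for the eigenvalue $\e(j/n)$, so that
$W^{(0,j)}=V^j$. Rescaling $\phi_i$ shifts the index $j$. The next lemma is
standard (cf.\ \cite{DM97}).

\begin{lem}\label{lem:elem}
Each $W^{(i,j)}$ is an irreducible $U$-module, and the twisted vertex operator
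restricts to a non-zero intertwining operator of type
$\binom{W^{(i,j+k)}}{V^k\;W^{(i,j)}}$. Moreover $U'\cong U$, and
$V^j\not\cong U$ for $j\neq0$.
\end{lem}
\begin{proof}
Let $0\neq w\in V(\sigma^i)$. By weak associativity the vectors $v_mw$ span a
submodule, hence all of $V(\sigma^i)$. If $Y(v,z)w=0$, then weak commutativity
gives $Y(v,z)=0$ on this span, and so $v=0$ because $V$ is simple. For $i=0$
this shows that the $k$ with $V^k\neq0$ form a subgroup of $\Z_n$, which is all
of $\Z_n$ as $\sigma$ has order $n$. Taking $w\in W^{(i,j)}$, we see that
$W^{(i,j+k)}$ is non-zero and spanned by the $v_mw$ with $v\in V^k$. This
proves the first sentence. Finally, $U$ is the only $V^j$ with a non-zero
vector of weight $0$, and $U'$ is a summand of $V'\cong V$ with such a vector.
\end{proof}

\minisec{Fusion Product}
The vertex operator algebra $U$ is of CFT-type, and it is $C_2$-cofinite by the
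main theorem of \cite{Miy15}. Let $\CC$ be the category of grading-restricted
generalised $U$-modules, i.e.\ those on which the generalised $L_0$-eigenspaces
are finite-dimensional, bounded below and span the module. It contains the
$W^{(i,j)}$. The next theorem holds for every $C_2$-cofinite vertex operator
algebra of CFT-type. It asserts neither semisimplicity nor rigidity.

\begin{thm}[\cite{Miy04,Hua09,HLZ}; see also \cite{ALSW21}]\label{thm:tensor}
\leavevmode
\begin{enumerate}
\item\label{it:fin} The objects of $\CC$ have finite length, and every finitely
generated weak module lies in $\CC$.
\item $\CC$ is a $\Cx$-linear, braided monoidal category with unit $U$ and
right exact tensor product $\bt$. The space $\Hom(X_1\bt X_2,X_3)$ is that of
the (logarithmic) intertwining operators of type $\binom{X_3}{X_1\,X_2}$.
\item The contragredient satisfies $X''\cong X$ and
\begin{equation}\label{eq:adj}
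\Hom(X_1\bt X_2,X_3')\cong\Hom(X_1\bt X_3,X_2').
\end{equation}
\item The twist $\theta=\e(L_0)$ and the monodromy
$M_{X_1,X_2}=c_{X_2,X_1}\circ c_{X_1,X_2}$ satisfy
\begin{equation}\label{eq:bal}
\theta_{X_1\bt X_2}=M_{X_1,X_2}\circ(\theta_{X_1}\bt\theta_{X_2}).
\end{equation}
\end{enumerate}
\end{thm}

We suppress associativity and unit isomorphisms. An object $A$ is
\emph{invertible} if $A\bt\tilde A\cong U$ for some $\tilde A$. Then $A\bt-$ is
an equivalence, so $A$ is irreducible and a simple current.

\begin{thm}[\cite{HKL15}, Theorems 3.2 and 3.4; \cite{CKM24}, Proposition 2.65,
Theorems 2.67 and 3.65]\label{thm:ext}
Let $A\in\CC$ have integral weights and semisimple $L_0$, and let it contain
$U$ with multiplicity one.
\begin{enumerate}
\item Vertex operator algebra structures on $A$ extending its $U$-module
structure correspond to structures of a commutative, associative algebra in
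$\CC$ with unit $U\subseteq A$. The product $A\bt A\to A$ corresponds to the
vertex operator.
\item Given such a structure, the modules in $\CC$ for the vertex operator
algebra $A$ are the local modules for the algebra $A$.
\item The induced module $A\bt X$ is local if and only if $M_{A,X}=\id$. On
such $X$, induction takes fusion products over $U$ to fusion products over $A$.
\end{enumerate}
\end{thm}

\minisec{Modular Invariance and Verlinde Formula}
The following theorem is not used in Section~\ref{sec:fusion}.

\begin{thm}\label{thm:mod}
Consider a nice vertex operator algebra of central charge $c$ with irreducible
modules $W^a$, where $W^0$ is the adjoint module.
\begin{enumerate}
\item\label{it:zhu} \textup{(\cite{Zhu96,DLM00})} The number $c$ is rational.
The trace functions $T_a(v,\tau)=\tr_{W^a}o(v)\,\e(\tau(L_0-c/24))$ converge on
the upper half-plane, are linearly independent as functions of $(v,\tau)$, and
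transform under a representation of $\mathrm{SL}_2(\Z)$. The generator $T$ acts
by the diagonal matrix $\Tm$ with entries $\e(\rho(W^a)-c/24)$, and $S$ acts by
the matrix $\Sm$ with
$T_a(v,-1/\tau)=\tau^{\wt[v]}\sum_b\Sm_{a,b}T_b(v,\tau)$, where $\wt[v]$ is
Zhu's weight.
\item\label{it:ver} \textup{(\cite{Hua08a})} $\Sm$ is symmetric,
$\Sm_{0,w}\neq0$, and the fusion rules satisfy
$\sum_dN_{a,b}^d\,\Sm_{d,w}=\Sm_{a,w}\Sm_{b,w}/\Sm_{0,w}$.
\item\label{it:dim} \textup{(\cite{Hua08b}; see \cite{DLN15}, Section 3)} The
modules form a ribbon category with twist $\theta$, in which $W^a$ has
dimension $\Sm_{a,0}/\Sm_{0,0}$.
\end{enumerate}
\end{thm}

\section{Fusion Algebra}\label{sec:fusion}

In this section we find the irreducible $U$-modules, their fusion rules and
their weights modulo~$1$.

\minisec{Step: Eigenspaces}

\begin{lem}\label{lem:J}
Each $V^k$ is invertible, and $V^k\bt W^{(i,j)}\cong W^{(i,j+k)}$.
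\end{lem}
\begin{proof}
Put $P=V^k$ and $R=V^{-k}$. The product of the algebra $V$ has components
$\mu\colon P\bt R\to U$ and $\nu\colon R\bt P\to U$, and $\mu$ is surjective by
Lemma~\ref{lem:elem}. Associativity, used twice on $P\bt R\bt P\bt R$, gives
\[
\mu\bt\id_{P\bt R}=\id_P\bt\nu\bt\id_R=\id_{P\bt R}\bt\mu .
\]
If $\kappa\colon N\to P\bt R$ is the kernel of $\mu$, then
\[
\kappa\circ(\id_N\bt\mu)
=(\id_{P\bt R}\bt\mu)\circ(\kappa\bt\id_{P\bt R})
=(\mu\circ\kappa)\bt\id_{P\bt R}=0 .
\]
Since $\id_N\bt\mu$ is surjective, $\kappa=0$. So $\mu$ is an isomorphism and
$V^k$ is invertible. Hence $V^k\bt W^{(i,j)}$ is irreducible, and by
Lemma~\ref{lem:elem} it has a non-zero map to the irreducible module
$W^{(i,j+k)}$.
\end{proof}

\minisec{Step: Charge}
Let $A$ be invertible. As $A\bt-$ is an equivalence,
$M_{A,X}=\id_A\bt m(A,X)$ for a unique automorphism $m(A,X)$ of $X$. It is
natural in $X$ and depends only on the isomorphism class of $A$. The hexagon
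axioms give
\begin{equation}\label{eq:hex}
\begin{aligned}
m(A,X_1\bt X_2)&=m(A,X_1)\bt m(A,X_2),\\
m(A_1\bt A_2,X)&=m(A_1,X)\circ m(A_2,X).
\end{aligned}
\end{equation}
For irreducible $X$, equation \eqref{eq:bal} shows that $m(A,X)$ is the scalar
\begin{equation}\label{eq:m}
m(A,X)=\e\bigl(\rho(A\bt X)-\rho(A)-\rho(X)\bigr).
\end{equation}

Put $J=V^1$, so that $J^{\bt j}\cong V^j$ and $m(J,X)^n=\id$. We say that $X$
has \emph{charge} $i\in\Z_n$ if $m(J,X)=\e(i/n)\,\id$. Every object is a direct
sum of objects of definite charge, there are no non-zero maps between different
charges, and charges add under $\bt$. The modes of $J$ change the weights in
$V(\sigma^i)$ by $i/n$ modulo~$1$, so
\begin{equation}\label{eq:shift}
\rho(W^{(i,j)})\in\rho(W^{(i,0)})+ij/n+\Z .
\end{equation}
By \eqref{eq:m} and Lemma~\ref{lem:J}, therefore, $W^{(i,j)}$ has charge $i$.

\begin{lem}\label{lem:zero}
An object $X$ of charge $0$ is a direct sum of modules $V^j$.
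\end{lem}
\begin{proof}
By \eqref{eq:hex} we have $M_{V^j,X}=\id$ for all $j$, so $V\bt X$ is a
grading-restricted generalised $V$-module by Theorem~\ref{thm:ext}. As $V$ is
holomorphic, it is a direct sum of copies of $V$. It contains $X=U\bt X$ as a
direct summand over $U$.
\end{proof}

\minisec{Step: Simple Currents}

\begin{lem}\label{lem:K}
The module $K=W^{(1,0)}$ satisfies $K\bt K'\cong U$.
\end{lem}
\begin{proof}
For any irreducible $X$, \eqref{eq:adj} and $U\cong U'$ give
\begin{equation}\label{eq:ev}
\Hom(X\bt X',U)\cong\Hom(X,X)\neq0 .
\end{equation}
The irreducible modules $K$ and $K'$ have definite charges, hence so has
$K\bt K'$, and by \eqref{eq:ev} its charge is $0$. By Lemma~\ref{lem:zero} it
is a direct sum of modules $V^j$. Each of these embeds in $V$, so the number of
summands is at most the dimension of $\Hom(K\bt K',V)$. Now $V\cong V'$,
\eqref{eq:adj} and Lemma~\ref{lem:J} yield
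\[
\Hom(K\bt K',V)\cong\Hom(K\bt V,K)
\cong\bigoplus_{j\in\Z_n}\Hom(W^{(1,j)},W^{(1,0)}).
\]
By \eqref{eq:shift} only $j=0$ contributes, so this space is one-dimensional.
Thus $K\bt K'$ is irreducible, and by \eqref{eq:ev} it is isomorphic to $U$.
\end{proof}

\begin{prop}\label{prop:class}
The vertex operator algebra $U$ is nice. Its irreducible modules are the
$W^{(i,j)}$, which are invertible and pairwise non-isomorphic. Their classes
form an abelian group $F$ under $\bt$. With $x=[J]$ and $y=[K]$, the elements
of charge $i$ are the $i_ny+jx$, $j\in\Z_n$.
\end{prop}
\begin{proof}
Let $X$ have charge $i$. By Lemma~\ref{lem:K},
\[
X\cong K^{\bt i_n}\bt\bigl((K')^{\bt i_n}\bt X\bigr),
\]
and the bracket has charge $0$. By Lemma~\ref{lem:zero}, $X$ is a direct sum of
the invertible modules $K^{\bt i_n}\bt V^j$. So $\CC$ is semisimple. By
Theorem~\ref{thm:tensor}\ref{it:fin} every weak $U$-module is then a sum of
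irreducible ordinary modules, and $U$ is rational. The other properties in the
definition of niceness were noted in Section~\ref{sec:prelim}.

The element $x$ has order $n$ by Lemma~\ref{lem:elem}, so there are exactly $n$
classes of charge $i$, and they form a coset of $\langle x\rangle$. By
Lemma~\ref{lem:J}, the $W^{(i,j)}$ with $j\in\Z_n$ run through this coset once.
\end{proof}

\minisec{Step: Quadratic Form}
For $a\in F$ let $W^a$ be a module in the class $a$, and put
\[
Q(a)=\rho(W^a)+\Z\in\Cx/\Z,\qquad B(a,b)=Q(a+b)-Q(a)-Q(b).
\]
By \eqref{eq:hex} and \eqref{eq:m}, $B$ is additive in each argument, and
$B(x,a)=i/n$ if $a$ has charge $i$. By \eqref{eq:ev}, $(W^a)'\cong W^{-a}$.
Hence $Q(-a)=Q(a)$ and $B(a,a)=-B(a,-a)=2Q(a)$. Induction on $k$ gives
$Q(ka)=k^2Q(a)$.

\begin{lem}\label{lem:r}
There is a unique $r\in\{0,\ldots,n-1\}$ with
$\rho(V(\sigma))\in r/n^2+(1/n)\Z$. We can choose $\phi_1$ such that
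$Q(y)=r/n^2$, and then $ny=2rx$.
\end{lem}
\begin{proof}
The class $ny$ has charge $0$, so $ny=dx$ for some $d\in\Z_n$. Hence
$n^2Q(y)=Q(dx)=0$. Together with \eqref{eq:shift} this proves the first claim
and lets us rescale $\phi_1$ so that $Q(y)=r/n^2$. For this choice of $y$, and
the corresponding $d$,
\[
d/n=B(dx,y)=nB(y,y)=2nQ(y)=2r/n\quad\text{in }\Cx/\Z .\qedhere
\]
\end{proof}

We fix this $\phi_1$. By Proposition~\ref{prop:class} we can rescale the
remaining $\phi_i$, $i\neq0,1$, so that $[W^{(i,0)}]=i_ny$. Then
\begin{equation}\label{eq:norm}
[W^{(i,j)}]=i_ny+jx\qquad\text{for all }i,j\in\Z_n .
\end{equation}

\section{\texorpdfstring{$S$}{S}-Matrix and Main Result}\label{sec:S}

Now that $U$ is known to be nice, Theorem~\ref{thm:mod} applies to it. In this
section we compute its $S$-matrix and collect the results.

\minisec{Step: $S$-Matrix}

\begin{lem}\label{lem:S}
We have $\Sm_{a,b}=\e(-B(a,b))/n$ for all $a,b\in F$.
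\end{lem}
\begin{proof}
The Verlinde formula reads $\Sm_{a,w}\Sm_{w,b}=\Sm_{0,w}\Sm_{w,a+b}$. Taking
$w=0$ shows that $\chi(a)=\Sm_{a,0}/\Sm_{0,0}$ is a character of $F$.
Multiplying instead by $\Tm_{w,w}$ and summing over $w$ gives
$(\Sm\Tm\Sm)_{a,b}=(\Sm\Tm\Sm)_{0,a+b}$. As $\Sm\Tm\Sm=\Tm^{-1}\Sm\Tm^{-1}$,
this means that
\begin{equation}\label{eq:Schi}
\Sm_{a,b}=\Sm_{0,0}\,\chi(a+b)\,\e(-B(a,b)).
\end{equation}
It remains to show that $\Sm_{0,0}=1/n$ and $\chi(x)=\chi(y)=1$.

The $S$-matrix of $V$ is a scalar, and this scalar is $1$ because $\ii$ is
fixed by $\tau\mapsto-1/\tau$ and $\ch_V(\ii)>0$. For $v\in U$ the trace
function of $V$ is $\sum_jT_{jx}(v,\tau)$. Transforming it and comparing the
coefficients of $T_0$, we obtain
\[
1=\sum_{j\in\Z_n}\Sm_{jx,0}=\Sm_{0,0}\sum_{j\in\Z_n}\chi(x)^j .
\]
Since $\chi(x)^n=1$, this forces $\chi(x)=1$ and $\Sm_{0,0}=1/n$.

If $b$ has charge $l$, then \eqref{eq:Schi} now gives
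$\Sm_{jx,b}=\chi(y)^{l_n}\e(-jl/n)/n$. Therefore
\[
\sum_{j\in\Z_n}\e(j/n)\ch_{V^j}(-1/\tau)=\chi(y)\ch_{V(\sigma)}(\tau).
\]
Put $\tau=\ii/t$ with $t>0$ and multiply by $\exp(-2\pi tc/24)$. The left side
becomes $\sum_{k\geq0}\exp(-2\pi tk)\tr_{V_k}\sigma$, which tends to $1$ as
$t\to\infty$ because $V$ is of CFT-type. The right side is a positive multiple
of the root of unity $\chi(y)$. Hence $\chi(y)=1$.
\end{proof}

\minisec{Main Result}
For $i,l\in\Z_n$ let $c_{2r}(i,l)=2r\lfloor(i_n+l_n)/n\rfloor\in\Z_n$.

\begin{thm}[Main Result; \cite{Moe16}, Corollary 4.7.11]\label{thm:main}
Under Assumption~O, the vertex operator algebra $V^\sigma$ is nice, its
irreducible modules are the $n^2$ pairwise non-isomorphic simple currents
$W^{(i,j)}$, and $\rho(V(\sigma))\in r/n^2+(1/n)\Z$ for a unique
$r\in\{0,\ldots,n-1\}$. With $\phi_0=\sigma$ and a suitable choice of the other
$\phi_i$, the following hold for all $i,j,k,l\in\Z_n$:
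\begin{enumerate}
\item $W^{(i,j)}\bt W^{(l,k)}\cong W^{(i+l,\,j+k+c_{2r}(i,l))}$,
\item the weights of $W^{(i,j)}$ lie in $ij/n+i_n^2r/n^2+\Z$,
\item $(W^{(i,j)})'\cong W^{(-i,\,-j-c_{2r}(i,-i))}$,
\item $\Sm_{(i,j),(l,k)}=\frac1n\,\e\bigl(-(lj+ik)/n-2ri_nl_n/n^2\bigr)$.
\end{enumerate}
\end{thm}
\begin{proof}
The first sentence is contained in Proposition~\ref{prop:class} and
Lemma~\ref{lem:r}. Choose the $\phi_i$ as in \eqref{eq:norm}. The relation
$ny=2rx$ gives $i_ny+l_ny=(i+l)_ny+c_{2r}(i,l)x$. This proves (1), and also (3)
since $(W^a)'\cong W^{-a}$. The values $Q(x)=0$, $Q(y)=r/n^2$ and $B(x,y)=1/n$
give (2), and by Lemma~\ref{lem:S} they give (4).
\end{proof}

The theorem is also stated in \cite{Moe16} for a second choice of the
$\phi_i$. The following covers every choice.

\begin{cor}\label{cor:main}
Let $\phi_0=\sigma$, let the other $\phi_i$ be arbitrary, and put
$\tilde\rho_i=\rho(W^{(i,0)})$. There is a function
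$\varphi\colon\Z_n\to\Z_n$ with $\varphi(0)=0$ such that, for
$\alpha(i)=-\varphi(i)-\varphi(-i)-c_{2r}(i,-i)$,
\begin{align*}
W^{(i,j)}\bt W^{(l,k)}
&\cong W^{(i+l,\,j+k+c_{2r}(i,l)+\varphi(i)+\varphi(l)-\varphi(i+l))},\\
\rho(W^{(i,j)})
&\equiv\tilde\rho_i+ij/n\equiv i(j+\varphi(i))/n+i_n^2r/n^2\pmod 1,\\
(W^{(i,j)})'&\cong W^{(-i,\,\alpha(i)-j)},\\
\Sm_{(i,j),(l,k)}
&=\tfrac1n\,\e\bigl(-(lj+ik+l\varphi(i)+i\varphi(l))/n-2ri_nl_n/n^2\bigr).
\end{align*}
Moreover $\alpha(0)=0$, $\alpha(-i)=\alpha(i)$ and
$i\alpha(i)/n\equiv\tilde\rho_{-i}-\tilde\rho_i\pmod 1$.
\end{cor}
\begin{proof}
Define $\varphi$ by $[W^{(i,j)}]=i_ny+(j+\varphi(i))x$ and substitute in
Theorem~\ref{thm:main}. The last congruence says that $W^{(i,0)}$ and its
contragredient have the same weights.
\end{proof}

The choice made in Theorem~4.7.10 of \cite{Moe16} satisfies
$\phi_i^{\,i}=\e(L_0-\tilde\rho_i)$ with
$\tilde\rho_{-i}\equiv\tilde\rho_i\pmod 1$. For it the corollary gives
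$i\alpha(i)=0$, and with that all the assertions of that theorem.

\section{Orbifold Construction}\label{sec:orb}

In this section we obtain the extensions of $U$ (\cite{Moe16}, Theorem~4.9.2).
The abelian intertwining algebra on the sum of all $W^a$, through which they
are constructed there, is not needed and is not discussed here.

\begin{assOP}
In addition to Assumption~O, $\rho(V(\sigma^i))>0$ for all $i\neq0$.
\end{assOP}

\begin{thm}\label{thm:orb}
Under Assumption~OP, let $I\leq F$ be a subgroup on which $Q$ vanishes, and let
$I^\perp$ be its orthogonal complement with respect to $B$. The $U$-module
$V_I=\bigoplus_{a\in I}W^a$ extends to a simple vertex operator algebra,
uniquely up to isomorphism, and this algebra is nice. Its irreducible modules
are the $\bigoplus_{a\in b+I}W^a$ with $b\in I^\perp$. They have fusion group
$I^\perp/I$, and all except $V_I$ have positive conformal weight. In
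particular, $V_I$ is holomorphic if and only if $I=I^\perp$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:S} and Theorem~\ref{thm:mod}\ref{it:dim}, every $W^a$ has
dimension $1$. In a ribbon category $c_{X,X}$ and $\theta_X$ have the same
trace (\cite{DGNO10}, Proposition~2.32), so $c_{W^a,W^a}=\e(Q(a))\,\id$. This
is the identity for $a\in I$. By the theorem of Eilenberg and Mac Lane
(\cite{EGNO15}, Theorem~8.4.9), these self-braidings determine the braided
category formed by sums of the $W^a$, $a\in I$. It is therefore equivalent to
the category of $I$-graded vector spaces with trivial associator and braiding.
By Theorem~\ref{thm:ext}, the group algebra $\Cx[I]$ makes $V_I$ a vertex
operator algebra. In any simple structure on $V_I$ all products
$W^a\bt W^b\to W^{a+b}$ are non-zero, as in Lemma~\ref{lem:elem}. Such a
structure is thus given by a symmetric $2$-cocycle $I\times I\to\Cx^\times$,
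and these are coboundaries. This proves uniqueness.

For $b\in F$, the induced module $V_I\bt W^b=\bigoplus_{a\in I}W^{a+b}$ is
simple as a module for the algebra $V_I$, since its summands are pairwise
non-isomorphic and are permuted transitively by the action. Its isomorphism
class is determined by $b+I$, and it is local exactly when $b\in I^\perp$. In
particular $V_I$ is simple. Assumption~OP gives $\rho(W^a)>0$ for $a\neq0$, so
$V_I$ is of CFT-type. It is $C_2$-cofinite because irreducible $U$-modules are
(\cite{ABD04}, Proposition~5.2).

By Theorem~\ref{thm:tensor}\ref{it:fin} for $V_I$, a weak $V_I$-module is a sum
of $V_I$-modules $X$ that lie in $\CC$. Such an $X$ is a sum of $U$-submodules
$W^b$, and each of them gives a non-zero, hence injective, module map
$V_I\bt W^b\to X$. So $b\in I^\perp$ and $X$ is a sum of the modules listed.
Thus $V_I$ is rational with the stated irreducible modules, and their fusion
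rules follow from Theorem~\ref{thm:ext}(3). The only one of them with conformal
weight $0$ is $V_I$, whence $V_I'\cong V_I$.
\end{proof}

For $r=0$ the subgroup $I=\langle y\rangle$ satisfies $Q|_I=0$ and
$I^\perp=I$. The theorem then yields the holomorphic orbifold
$\widetilde V=\bigoplus_{i\in\Z_n}W^{(i,0)}$.

\end{document}
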